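\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\title{Blackbox Radical Membership from a Characteristic Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg and Saxena (2020) proved that radical membership, for $m$ blackbox polynomials in $n$ variables of degree at most $d$ and transcendence degree at most $r$, can be tested in randomized time polynomial in $n$, $m$ and $d^r$.
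Their proof uses intersection theory to reduce the number of variables, and then calls the Lakshman--Lazard algorithm for polynomial systems.
We give a short proof, valid in every characteristic, that needs neither of these.
The algorithm writes down a matrix, computes its characteristic polynomial, and looks at the lowest term.
The analysis uses only textbook algebra.
The same test also computes the transcendence degree.
\end{abstract}

\section{Introduction}

A polynomial $g$ vanishes at all common roots of $f_1,\dots,f_m$, over an algebraically closed field, exactly when $g\in\sqrt{\ideal{f_1,\dots,f_m}}$.
Deciding this is the {\em radical membership} problem.
The case $g=1$ asks whether there is any common root, and is known as Hilbert's Nullstellensatz (HN).
For $n$ variables and degree $d$, general algorithms take time polynomial in $m$ and $d^n$.

The {\em transcendence degree} of $f_1,\dots,f_m$ is the largest number of them that satisfy no nonzero polynomial relation.
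It is at most $\min(m,n)$, and can be far smaller.
Garg and Saxena \cite{GS20} showed that it can replace $n$ in the exponent.
We give a simpler proof of their theorem, by way of the following criterion.

\emph{Polynomials of degree at most $d$ and transcendence degree at most $r$ have a common root if and only if, for one of $r+1$ explicit matrices $M$ of size at most $(d+1)^r$, the lowest term of $\det(TI-M)$ is divisible by $T$.}

\subsection{Previously known results}

{\bf Radical membership.}
The proof in \cite{GS20} has three parts.
The fibre dimension theorem shows that a nonempty zeroset has codimension at most $r$.
Next, B\'ezout's inequality and a probability bound for hyperplane sections, proved first in projective and then in affine space, show that a random $r$-dimensional affine subspace meets the zeroset.
Finally, the restricted system is sliced again and passed to the zero-dimensionality test of Lakshman and Lazard \cite{LL91}.
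The running time comes from this last test, which in turn rests on Lazard's $U$-resultant algorithm \cite{Laz81} and on \cite{Can90}.
We know of no later proof.
From \cite{GS20} we keep the Rabinowitsch reduction \cite{Rab30}, the plan of restricting to a small subspace, and the use of a general fibre to find the transcendence degree.

{\bf Nullstellensatz.}
The idea of perturbing a system, and recovering its isolated roots from a trailing coefficient, is Canny's generalized characteristic polynomial \cite{Can90}.
Ierardi \cite{Ier89} applied it to affine systems.
The closest criterion to ours is that of Andrews, Garg and Schost \cite[Sec.~4]{AGS26}, who used it to put HN in the counting hierarchy; see also \cite{Bur26}.
It takes two successive trailing coefficients of a multivariate resultant, the second of which removes the roots at infinity.
Ours is a variant with one trailing coefficient, and needs no resultant theory.

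{\bf Other techniques.}
Perturbing by pure powers of higher degree, so as to get a Gr\"obner basis for free, is standard \cite[Ch.~12]{BPR06}.
So is the treatment of generic hyperplanes and generic linear combinations by counting transcendence degrees \cite{Lan58}.
Related valuation arguments occur in recent work on approximate satisfiability.
Balaji et al.\ \cite{BSTW26} use the lowest homogeneous part of an annihilator and compare valuations of resultants.
Agarwal et al.\ \cite{AHPS26} use a large exponent to keep one valuation from masking another.

\subsection{Our results}

The inputs have coefficients in a field $k_0$ with algebraic closure $k$.
Time is the number of field operations, blackbox queries and random draws from a finite set $S\subseteq k_0\setminus\{0\}$.
As in \cite{GS20}, if $k_0$ is too small to contain $S$, then we compute and query in a finite extension.
One with at most $|S|^2$ elements suffices, and can be found by exhaustive search.
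The algorithms err with probability at most $1/3$.

\begin{theorem}[Radical membership \cite{GS20}]\label{thm:main}
Let $f_1,\dots,f_m,g\in k_0[x_1,\dots,x_n]$ be blackbox polynomials of degree at most $d$, with $\trdeg(f_1,\dots,f_m)\le r$.
There is a randomized algorithm that decides whether $g\in\sqrt{\ideal{f_1,\dots,f_m}}$ in time polynomial in $n$, $m$ and $d^r$.
\end{theorem}

\noindent\textbf{Remarks:}

\textbf{(1)}
This is the main theorem of \cite{GS20}; our contribution is the proof.
It calls no algorithm for polynomial systems, and does not use degrees of varieties, projective space, the fibre dimension theorem or an effective Nullstellensatz.
From dimension theory it needs only that $c$ equations in $c+1$ unknowns have no isolated solution.

\textbf{(2)}
The model in \cite{GS20} also allows root finding and polynomial GCDs.
We need only interpolation and linear algebra.
Our sample set has size $d^{O(r)}$, while the one in \cite{GS20} grows with $\prod_{j\le m}\deg f_j$.

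\smallskip
The bound $r$ need not be supplied, because the same test gives the transcendence degree algorithm of \cite{GS20}.

\begin{theorem}[Transcendence degree \cite{GS20}]\label{thm:trdeg}
There is a randomized algorithm that, given blackboxes for $f_1,\dots,f_m$ and a degree bound $d\ge1$, with probability at least $2/3$ outputs $r=\trdeg(f_1,\dots,f_m)$ within time polynomial in $n$, $m$ and $(d+1)^{r+1}$.
\end{theorem}

\subsection{Proof ideas}

\textit{Pf.~idea Theorem \ref{thm:main}:}
It is enough to solve HN.
Take the {\em least} $c$ for which a generic $c$-dimensional affine subspace contains a root.
On that subspace, minimality forces $c$ generic combinations $H_1,\dots,H_c$ of the inputs to have finitely many roots, and this gives $c\le r$ (Lemma \ref{lem:slice}).

Now perturb $H_i=0$ to $H_i=s^Nz_i^{d+1}$, where $N=(d+1)^c$.
The values of any polynomial $w$ at the perturbed roots are the eigenvalues of an explicit $N\times N$ matrix.
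We want one of these values to tend to zero with $s$ exactly when the inputs have a root.
A generic combination of the inputs is not enough: $x_1$ and $x_1x_2-1$ have no common root, but both can be small near infinity.
So we add to $w$ a generic linear form multiplied by $s$.
The exponent $N$ makes every unbounded root grow at least as fast as $1/s$, and then this term is not small (Lemma \ref{lem:test}).

All generic coefficients remain indeterminates until the end.
Randomness then enters once, to keep one coefficient of a determinant nonzero.

\smallskip
\textit{Pf.~idea Theorem \ref{thm:trdeg}:}
For the system $f_j(\vx)=f_j(b)$ with $b$ generic, the least $c$ above is exactly the transcendence degree.

\section{Notation and preliminaries}

\subsection{Notation}
Boldface letters are tuples, such as $\vf=(f_1,\dots,f_m)$ and $\vz=(z_1,\dots,z_c)$.
A {\em root} of a tuple of polynomials is a common root, and $V(\vf)\subseteq k^n$ is the set of roots of $\vf$.
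We write $\vz^\alpha$ for $z_1^{\alpha_1}\cdots z_c^{\alpha_c}$, and $\overline K$ for the algebraic closure of a field $K$.

\subsection{Algebraic-geometry facts}

We use the weak Nullstellensatz: polynomials over $K$ either generate the unit ideal or have a root over $\overline K$.
If they have infinitely many roots over $\overline K$, then some root in a larger field has a coordinate transcendental over $K$ (take the generic point of a component of positive dimension).
We also use the polynomial identity lemma \cite{Sch80,Zip79}: a nonzero polynomial of degree at most $D$ vanishes with probability at most $D/|S|$ when its variables are drawn independently and uniformly from $S$.
Three more textbook facts are needed.

\begin{fact}[{\cite[Prop.~I.7.1]{Har77}}]\label{fact:dim}
If $K$ is algebraically closed, then every irreducible component of the zeroset of $c$ polynomials in $K^{c+1}$ has dimension at least one.
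\end{fact}

\begin{fact}[{\cite[Sec.~2.9, 5.3]{CLO07}}]\label{fact:basis}
Let $K$ be a field and let $P_1,\dots,P_c\in K[z_1,\dots,z_c]$ have degree at most $d$.
Then the monomials $\vz^\alpha$ with $\alpha\in\{0,\dots,d\}^c$ form a basis of $K[\vz]/\ideal{z_1^{d+1}-P_1,\dots,z_c^{d+1}-P_c}$.
\end{fact}
This holds because the generators have pairwise coprime leading monomials, and so form a Gr\"obner basis.

\begin{fact}[{\cite[Ch.~XII]{Lan02}, \cite[Lem.~1.6.3]{BG06}}]\label{fact:abs}
The absolute value $|\phi|:=2^{-\ord_s\phi}$ on $K(s)$ extends to an absolute value on $L:=\overline{K(s)}$ satisfying $|\phi+\psi|\le\max(|\phi|,|\psi|)$.
For a multivariate polynomial $P$ over $L$, let $\|P\|$ be the largest absolute value of a coefficient.
Then $\|PP'\|=\|P\|\,\|P'\|$ (Gauss's lemma).
\end{fact}

Fact \ref{fact:dim} enters only through the next lemma.
Its first part is the principle behind \cite{Can90}, that isolated roots survive a perturbation.

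\begin{lemma}[Perturbation]\label{lem:perturb}
Let $K$ be algebraically closed.
Suppose $H_1,\dots,H_c\in K[z_1,\dots,z_c]$ have finitely many roots, and $p$ is one of them.
\begin{enumerate}
\item Let $G_1,\dots,G_c,\Phi\in K[s,\vz]$. If $\Phi$ vanishes at every solution of $H_1=sG_1,\dots,H_c=sG_c$ with $s\ne0$, then $\Phi(0,p)=0$.
\item $H_1,\dots,H_c$ are algebraically independent over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $C$ be an irreducible component of the solution set through $(0,p)$.
It has positive dimension by Fact \ref{fact:dim}, and only finitely many of its points have $s=0$.
The other points are therefore dense in $C$, so $\Phi$ vanishes on $C$.

(2) Suppose $P(\vH)=0$ with $P\neq0$.
Let $P_\ell$ be the lowest nonzero homogeneous part of $P$, of degree $\ell$, and pick $y\in K^c$ with $P_\ell(y)\ne0$.
The polynomial $\Phi:=s^{-\ell}P(sy)$ vanishes at every solution of $\vH=sy$ with $s\ne0$.
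Its value at $s=0$ is $P_\ell(y)$, which contradicts (1).
\end{proof}

\section{Main Results}

Let $f_1,\dots,f_m$ have degree at most $d$, where $d\ge1$, and transcendence degree at most $r$.
The first two subsections prove the criterion for $V(\vf)\neq\emptyset$.
The last two turn it into algorithms.

\subsection{Intersection by a generic subspace}

Fix an integer $c\ge0$, which we call the {\em level}.
Let $\va=(a_0,\dots,a_c)$ consist of $c+1$ vectors of $n$ indeterminates each, and let $\vu=(u_{ij})$ be a $c\times m$ matrix of further indeterminates.
Put $K:=\overline{k(\va,\vu)}$ and
\[
F_j(\vz):=f_j(a_0+z_1a_1+\dots+z_ca_c)\quad(1\le j\le m),\qquad
H_i:=\sum_{j=1}^m u_{ij}F_j\quad(1\le i\le c).
\]
Call level $c$ {\em solvable} if $\vF$ has a root in some extension field of $k(\va)$, or equivalently in $K$.
Any vectors whose entries are algebraically independent over $k$ can serve as $\va$ in this definition, since they generate an isomorphic field.

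\begin{lemma}\label{lem:slice}
Some level is solvable if and only if $V(\vf)\ne\emptyset$.
If $c$ is the least solvable level, then $\vH$ has finitely many roots in $K^c$, and $c\le r$.
\end{lemma}
\begin{proof}
If $V(\vf)=\emptyset$, then $1\in\ideal{\vf}$, so $1\in\ideal{\vF}$ at every level.
If $V(\vf)\neq\emptyset$, then level $n$ is solvable, because $a_1,\dots,a_n$ is a basis of $K^n$.

Let $c$ be the least solvable level, and let $\zeta$ be a root of $\vH$ in any extension of $K$.
For finiteness it suffices to show that $\zeta$ is algebraic over $k(\va,\vu)$.

Suppose first that $F_j(\zeta)\ne0$ for some $j$.
Then the equations $H_i(\zeta)=0$ can be solved for $u_{1j},\dots,u_{cj}$.
So $k(\va,\vu,\zeta)$ is generated over $k$ by the $c$ coordinates of $\zeta$ and all but $c$ of the indeterminates.
Its transcendence degree is thus at most that of $k(\va,\vu)$, and $\zeta$ is algebraic.

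Suppose next that $\vF(\zeta)=0$ and that some coordinate, say $\zeta_c$, is transcendental.
Then the entries of $a_0,\dots,a_{c-1}$ are algebraically independent over $k(a_c,\zeta_c)$, and they remain so when $\zeta_ca_c$ is added to $a_0$.
Using these vectors at level $c-1$, we get the root $(\zeta_1,\dots,\zeta_{c-1})$.
This contradicts the minimality of $c$.

So $\vH$ has finitely many roots, and it has at least one because $\vF$ does.
By Lemma \ref{lem:perturb}(2), $H_1,\dots,H_c\in K(\vF)$ are algebraically independent over $K$.
Every relation among the $f_j$ also holds among the $F_j$, so $K(\vF)$ has transcendence degree at most $r$ over $K$.
Hence $c\le r$.
\end{proof}

\subsection{A characteristic polynomial}

At level $c$, put $N:=(d+1)^c$ and take new indeterminates $s$, $T$ and $\vv=(v_1,\dots,v_{m+c})$.
We call $\va,\vu,\vv$ the {\em parameters}.
Consider the perturbed system
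\begin{equation}\label{eq:perturbed}
H_i(\vz)=s^Nz_i^{d+1}\qquad(1\le i\le c)
\end{equation}
and the polynomial
\[
w(s,\vz):=\sum_{j=1}^m v_jF_j(\vz)+s\sum_{i=1}^c v_{m+i}z_i .
\]
By Fact \ref{fact:basis}, the quotient of $K(s,\vv)[\vz]$ by \eqref{eq:perturbed} has as a basis the $N$ monomials $\vz^\alpha$ with $\alpha\in\{0,\dots,d\}^c$.
Let $M_P$ be the matrix of multiplication by $P$ in this basis.
Its column $\alpha$ is obtained from $\vz^\alpha P$ by repeatedly {\em rewriting} $z_i^{d+1}$ as $s^{-N}H_i$, which has lower degree in $\vz$.
Rewriting divides by nothing but $s$.
So there is a unique integer $\nu$ with
\[
\chi(s,T):=\det(TI-M_w)=s^{\nu}R(s,T),
\]
where $R$ is a polynomial in $s$, $T$ and the parameters that is not divisible by $s$.
Say that level $c$ {\em accepts} if $R(0,0)$ is zero as a polynomial in the parameters.

\begin{lemma}\label{lem:test}
The least solvable level accepts. No unsolvable level accepts.
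\end{lemma}
\begin{proof}
Let $c$ be the least solvable level, and let $p\in K^c$ be a root of $\vF$.
Then $p$ is one of the finitely many roots of $\vH$ (Lemma \ref{lem:slice}), and $w(0,p)=0$.
At a solution $(\sigma,\zeta)\in K^{c+1}$ of \eqref{eq:perturbed} with $\sigma\ne0$, rewriting does not change the value of a polynomial.
So the nonzero row vector $(\zeta^\alpha)_\alpha$ is a left eigenvector of $M_w|_{s=\sigma}$, with eigenvalue $w(\sigma,\zeta)$.
Thus $\Phi:=R(s,w(s,\vz))$ vanishes at every such solution.
Lemma \ref{lem:perturb}(1), applied to the coefficient in $\Phi$ of each monomial in $\vv$, gives $0=\Phi(0,p)=R(0,0)$.

Now let $c$ be unsolvable, so that $1=\sum_jB_jF_j$ with $B_j\in K[\vz]$.
We work over the field $L$ of Fact \ref{fact:abs}.
The matrices $M_{z_1},\dots,M_{z_c}$ commute and have entries in $K[s^{-N}]$, so they can be made triangular simultaneously over $L$.
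Since $M_w=w(s,M_{z_1},\dots,M_{z_c})$, we get
\[
\chi(s,T)=\prod_{\zeta}\bigl(T-w(s,\zeta)\bigr)\quad\text{in }L[\vv,T],
\]
where $\zeta\in L^c$ runs over the $N$ tuples of corresponding diagonal entries.
We claim that each $\zeta$ satisfies
\[
\|w(s,\zeta)\|=\max\bigl(|F_1(\zeta)|,\dots,|F_m(\zeta)|,\,|s\zeta_1|,\dots,|s\zeta_c|\bigr)\ \ge\ 1 .
\]
\begin{itemize}
\item Suppose all $|\zeta_i|\le1$.
Then all $|B_j(\zeta)|\le1$, so $1=\sum_jB_j(\zeta)F_j(\zeta)$ forces some $|F_j(\zeta)|\ge1$.
\item Suppose some $|\zeta_i|>1$.
The characteristic polynomial of $M_{z_i}$ has degree $N$, and the absolute values of its nonzero coefficients are integer powers of $2^N$.
It vanishes at $\zeta_i$, so two of its nonzero terms have the same absolute value there.
Hence $|\zeta_i|^\ell$ is an integer power of $2^N$ for some $1\le\ell\le N$.
This power exceeds $1$, so $|\zeta_i|\ge2$ and $|s\zeta_i|\ge1$.
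\end{itemize}
By the claim, $\|T-w(s,\zeta)\|=\max(1,\|w(s,\zeta)\|)=\|w(s,\zeta)\|$.
Multiplying over $\zeta$ gives $\|\chi(s,T)\|=\|\chi(s,0)\|$.
So $\|R(s,0)\|=\|R(s,T)\|=1$, which means that $R(0,0)\ne0$.
\end{proof}

\subsection{Radical membership: Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first decide HN.
By Lemmas \ref{lem:slice} and \ref{lem:test}, $V(\vf)\ne\emptyset$ if and only if one of the levels $0,\dots,r$ accepts.
Order the monomials $s^iT^j$ first by $i$ and then by $j$.
A level accepts exactly when the lowest monomial of $\chi$ is divisible by $T$.
We test level $c$ as follows.
\begin{quote}
Replace the parameters by independent random elements of $S$, and compute $\chi(s,T)$.
Report acceptance if its lowest monomial is divisible by $T$.
\end{quote}

{\em Error.}
Put $e:=(c+1)d$ and $D:=(e+1)(d+1)N^2$, and take $|S|=\lceil D/\varepsilon\rceil$ for a given $\varepsilon\in(0,1)$.
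Each $\vz^\alpha w$ has degree at most $e$ in $\vz$.
So an entry of $M_w$ is a sum of products of one coefficient of $w$ and at most $e$ coefficients of the $s^{-N}H_i$.
Each such coefficient has degree at most $d+1$ in the parameters.
Hence $\chi$ has degree at most $(e+1)(d+1)N\le D$ in the parameters.
By the polynomial identity lemma, the coefficient of its lowest monomial stays nonzero with probability at least $1-\varepsilon$.
In that case the lowest monomial is unchanged, and the report is correct.

{\em Time.}
The substitution commutes with rewriting and with determinants, so we make it first.
Interpolate each $F_j$ from $N$ queries to $f_j$, with $\vz$ on a grid of side $d+1$.
By the description of $M_w$ above, the exponents of $s$ in $\chi$ lie between $-eN^2$ and $N$.
So $\chi$ can be interpolated from $D$ values of $s$ in $S$.
For each value we compute $M_w$ by rewriting, and then its characteristic polynomial.
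If we rewrite in order of decreasing degree, then each of the $\binom{e+c}{c}=(d+1)^{O(c)}$ monomials of degree at most $e$ is rewritten at most once per column.
The test therefore takes time polynomial in $n$, $m$, $(d+1)^{c+1}$ and $1/\varepsilon$.
Running it for $c=0,\dots,r$ with $\varepsilon=1/(3r+3)$ decides HN in time polynomial in $n$, $m$ and $(d+1)^{r+1}$.

{\em General $g$.}
We have $g\in\sqrt{\ideal{\vf}}$ if and only if $\vf,\,1-yg$ have no common root, where $y$ is a new variable \cite{Rab30}.
This system has degree at most $d+1$ and transcendence degree at most $r+1$.
For $d\ge2$ and $r\ge1$ we have $(d+2)^{r+2}\le d^{6r}$, which gives the stated time.

Two degenerate cases remain.
If $d\le1$, interpolate the inputs and check whether $1$ or $g$ is in the linear span of $\vf$.
If $r=0$, the $f_j$ are constants, and the answer is yes exactly when some $f_j\ne0$ or $g=0$.
One random query to each blackbox decides this.
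\end{proof}

\subsection{Computing transcendence degree: Proof of Theorem \ref{thm:trdeg}}

\begin{proof}[Proof of Theorem \ref{thm:trdeg}]
Let $r=\trdeg(\vf)$, and let $b$ be a vector of $n$ new indeterminates.
Consider the polynomials $f_j(\vx)-f_j(b)$ over $\overline{k(b)}$.
They have the root $b$ and transcendence degree at most $r$, so by Lemma \ref{lem:slice} some level $c\le r$ is solvable.
Conversely, if level $c$ has a root $\zeta$, then every $f_j(b)=f_j(a_0+\sum_i\zeta_ia_i)$ lies in $k(\va,\zeta)$.
Over $k(\va)$, this field has transcendence degree at most $c$, while $\vf(b)$ has transcendence degree $r$.
So $c\ge r$.

By Lemma \ref{lem:test}, $r$ is therefore the first level that accepts.
Test the levels $0,1,\dots,n$ as in Section \ref{sec:main}, with $\varepsilon=1/(3n+3)$ and with $b$ among the parameters; the degree bounds are unchanged.
Output the first level reported to accept.
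With probability at least $2/3$ all reports are correct, and the algorithm stops at level $r$ within the stated time.
\end{proof}

\section{Conclusion}
Radical membership for polynomials of transcendence degree $r$ can be read off the lowest terms of $O(r)$ characteristic polynomials of degree $d^{O(r)}$.
Choosing the least solvable level replaces the analysis of random hyperplane sections, and one explicit matrix per level replaces the general solver.
We end with two questions that this proof does not answer.
\begin{itemize}
\item An unlucky substitution can change the lowest monomial in either direction, so the error is two-sided. Is there an equally simple test with one-sided error?
\item We have not optimized the constant in the exponent of $d^{O(r)}$. How small can it be made?
\end{itemize}

\end{document}
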